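\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\FL}{\mathcal FL^1}
\newcommand{\h}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering for SNLS on $\T^d$]{Global solutions and scattering for stochastic nonlinear Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

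\begin{abstract}
We study nonlinear Schr\"odinger equations on $\T^d$ with a mass-conserving linear multiplicative noise, for every dimension, every odd power and either sign of the nonlinearity. The noise is any sufficiently regular homogeneous noise plus an arbitrarily small multiple of an explicit lacunary noise, which is continuous but not H\"older continuous in space. For every smooth initial datum and every noise strength, we prove that with positive probability the solution is global and scatters in $L^2(\T^d)$, up to an explicit phase, to a solution of the linear stochastic equation. Its intensity then becomes exponentially distributed. The probability tends to one for strong noise and for small data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equations}
This paper concerns the long-time behaviour of the stochastic nonlinear Schr\"odinger equation (SNLS)
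\begin{equation}\label{SNLS}
\begin{cases}
i\partial_tu-\Delta u\pm|u|^{2k}u=\sigma\,u\circ\partial_tW,\\
u|_{t=0}=u_0,
\end{cases}
\qquad(t,x)\in(0,\infty)\times\T^d .
\end{equation}
Here $d,k\ge1$ are integers, $\sigma>0$, and $\T^d=(\R/2\pi\Z)^d$ carries its normalized measure. The Wiener process $W$ is real-valued, with a translation invariant law, and the product is the Stratonovich one. The noise is therefore a random potential, and the mass $M=\|u(t)\|_{L^2}^2$ is conserved. With $S(t)=e^{-it\Delta}$ and $\gamma=\E\,W(1,x)^2$, the mild formulation is
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-t')\Big(\pm i|u|^{2k}u-\frac{\sigma^2\gamma}{2}u\Big)dt'-i\sigma\int_0^tS(t-t')\,u\,dW(t').
\end{equation}
A \emph{solution} is an adapted process, defined up to a stopping time, that has continuous paths in the Wiener algebra $\FL=\{f:\widehat f\in\ell^1\}\subset C(\T^d)$ and satisfies \eqref{mild} in $L^2$.

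Cheung and Mosincat \cite{CM} developed the subcritical local theory of SNLS on tori. They obtained global solutions when the mass or the energy controls the local theory, namely for the cubic equation on $\T$ and for defocusing energy-subcritical equations. Li, Okamoto and Tao \cite{LOT} treated the defocusing energy-critical equation on $\T^3$ with additive noise. For the remaining equations one has to reckon with blow-up. Without noise it occurs for focusing equations \cite{Kav}, and the preprint \cite{OAI} gives an open set of blow-up data for a defocusing equation on $\T^{12}$.

It is a long-standing question whether a mass-conserving noise can prevent such singularities. The simulations of Debussche and Di Menza \cite{DDM} suggest that a spatially rough one can; see also \cite{MRY}. In the opposite direction, de Bouard and Debussche \cite{dBD} showed that a smooth nondegenerate noise causes blow-up with positive probability for focusing mass-supercritical equations on $\R^d$; see also \cite{FW}. Global existence with high probability is known on $\R^d$ for strong \emph{non-conservative} noise, by work of Barbu, R\"ockner and Zhang \cite{BRZ}, and so is scattering \cite{HRZ,SZZ}. The result closest to our setting is that of Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ}, who obtain almost sure global existence on $\T^d$ for all powers by adding a superlinear, non-conservative noise. These arguments rely on the noise reducing the size of the solution. Random dispersion conserves mass and prevents blow-up for the quintic equation on $\R$ \cite{DT}, through dispersive estimates.

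Neither mechanism is present in \eqref{SNLS}. Since $\|u(t)\|_{L^p}\ge M^{1/2}$ for $p\ge2$, solutions do not decay and the nonlinearity never becomes small. Without noise one does not expect scattering on a torus; see \cite{CKSTT}. We show that a random potential can nevertheless reduce the effect of the nonlinearity, for all time, to a rotation of the phase.

\subsection{Main results}
Fix $s>5d/2$ and a filtered probability space $(\Omega,\mathcal A,(\mathcal A_t),\PP)$ satisfying the usual conditions. All Brownian motions below are real and independent. Let
\begin{equation}\label{W0}
W_0=\sum_{n\in\Z^d}\lambda_n\big(\cos(n\cdot x)B_n+\sin(n\cdot x)B_n'\big),\qquad\sum_n\lambda_n^2(1+|n|)^{2s}<\infty,
\end{equation}
be any real homogeneous Wiener process in $H^s$, possibly zero. Take integers $N_1\ge2$ and $N_{j+1}\ge2^{N_j}$, and set
\begin{equation}\label{Wstar}
W_*=\sum_{j\ge1}e^{-j^{1/3}}\big(\cos(\xi_j\cdot x)\widetilde B_j+\sin(\xi_j\cdot x)\widetilde B_j'\big),\qquad\xi_j=(N_j,N_j^2,\dots,N_j^d).
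\end{equation}
This is a Wiener process in $\FL$. It does not depend on $k$, on the sign, or on the data. We fix any $\varepsilon>0$ and take $W=W_0+\varepsilon W_*$. Let $U_\sigma(t)$ be the random unitary propagator on $L^2$ of \eqref{SNLS} without the nonlinearity.

\begin{theorem}[Global existence and scattering]\label{main}
Let $d,k\ge1$, choose either sign in \eqref{SNLS}, and let $u_0\in H^s(\T^d)$. There is a unique maximal solution $u$. Let $\Omega_*$ be the event on which the following three properties hold.
\begin{enumerate}
\item[(a)] The solution is global: $u\in C([0,\infty);\FL)$.
\item[(b)] There is a random $u_+\in L^2(\T^d)$ such that, for every $N$,
\[
\big\|u(t)-e^{\pm i(k+1)!M^kt}\,U_\sigma(t)u_+\big\|_{L^2}=O(t^{-N})\qquad\text{as }t\to\infty.
\]
\item[(c)] For every integer $q\ge1$,
\[
\lim_{t\to\infty}\int_t^{t+1}\!\!\int_{\T^d}|u(t',x)|^{2q}\,dx\,dt'=q!\,M^q .
\]
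\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] $\PP(\Omega_*)>0$ for every $u_0\in H^s$ and every $\sigma>0$;
\item[(ii)] $\PP(\Omega_*)\to1$ as $\sigma\to\infty$, uniformly for $u_0$ in bounded subsets of $H^s$;
\item[(iii)] for each $\sigma>0$, $\PP(\Omega_*)\to1$ as $\|u_0\|_{H^s}\to0$.
\end{enumerate}
\end{theorem}

The theorem includes all focusing and all energy-supercritical equations of the form \eqref{SNLS}. By the method of moments, (c) implies that the distribution of $|u|^2$ over $[t,t+1]\times\T^d$ converges to the exponential law with mean $M$. This is the law of the intensity of a complex Gaussian field. For the linear equation on $\R^d$, Bal and Nair \cite{BN} derived such statistics in a scaling limit. Here they emerge along individual trajectories of a fixed nonlinear equation.

Truncating $W_*$ gives a noise in the class considered in \cite{CM}, and the following result. The noise strength in it does not depend on the time horizon.

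\begin{corollary}[Regular noise]\label{cor}
Given $R,\delta>0$, there is $\sigma_0$ with the following property. Let $\sigma\ge\sigma_0$ and $t_*<\infty$, and replace $W_*$ by a sufficiently long partial sum of \eqref{Wstar}. Then, whenever $\|u_0\|_{H^s}\le R$, the solution belongs to $C([0,t_*];H^s)$ with probability at least $1-\delta$.
\end{corollary}

\begin{remark}
The infinite lacunary series is essential to our proof of Theorem \ref{main}. It belongs to no Sobolev space of positive order, which is why we measure blow-up in $\FL$. We do not know whether a time-homogeneous smooth noise can give (a) in this generality. The condition $s>5d/2$ has not been optimized.
\end{remark}

\begin{remark}
The proof regards the coefficients $a_j$ of a frequency $b+\sum a_j\xi_j$ as its digits. Resonant interactions force the digits to solve a quadratic Parsell--Vinogradov system. We show that every nontrivial solution of this system satisfies a congruence modulo a prime of controlled size (Lemma \ref{rigid}). After subtraction of a multiple of $u$, the resonant nonlinearity is then quadratic in the largest norm carried by one residue class (Proposition \ref{multi}). In time $T$ the noise makes this norm smaller than any power of $T$ (Lemma \ref{spread}). This closes an induction over dyadic times.

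Several ingredients are borrowed. The subtraction is a Wick-type renormalization as in \cite{Bou}. Nonresonant terms are removed by a normal form reduction as in \cite{GKO}. Sparse frequencies are a known way to limit resonances in KAM theory; see for example \cite{BMP}. Shrinking the weight in time is the usual Cauchy--Kovalevskaya device, and Lemma \ref{spread} is modelled on Gaussian hypercontractivity. The use of high-frequency conservative noise against blow-up was developed for parabolic equations in \cite{FL,FGL}.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{S2} introduces the function spaces and contains the multilinear estimate. Section \ref{S3} treats the linear stochastic equation. Section \ref{S4} gives the local theory and one step of the induction. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{S5}.

\subsection*{Notations}
Replacing $(\sigma,W_0)$ by $(\varepsilon\sigma,W_0/\varepsilon)$, we assume $\varepsilon=1$. A \emph{mode} $\mu$ is a term of \eqref{W0} or \eqref{Wstar}. It has an amplitude $\theta_\mu$ and a frequency $\zeta_\mu$, and we write $\theta_j=e^{-j^{1/3}}$. We also write $W=\sum_l\phi_l\beta_l$, where each mode supplies the two functions $\phi_l=\theta_\mu\cos(\zeta_\mu\cdot x)$ and $\phi_l=\theta_\mu\sin(\zeta_\mu\cdot x)$. Thus $\sum_l\phi_l^2=\sum_\mu\theta_\mu^2=\gamma$. Put $e_n=e^{in\cdot x}$ and
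\[
\N_q(u)=|u|^{2q}u-(q+1)!\,\|u\|_{L^2}^{2q}u .
\]
After removing the phase in (b) and taking $\sigma^2t$ as the new time, \eqref{SNLS} becomes
\begin{equation}\label{eq}
du=\Big(-i\kappa\Delta u-\frac\gamma2u\pm i\kappa\N_k(u)\Big)dt-iu\,dW,\qquad\kappa=\sigma^{-2}.
\end{equation}
We work with \eqref{eq} from now on. Positive constants $c,C$, and the meaning of ``$T$ large'', may depend on $d,k,s$, the law of $W$, and the degree $q$ when it appears. They do not depend on $\kappa$.

\section{Lacunary Fourier norms}\label{S2}

\subsection{The function spaces}
Fix $s_0\in(5d/2,s)$ and put $r_0=\frac12\min(1,s-s_0)$. A \emph{representation} of $n\in\Z^d$ is a pair $(b,a)$, with $b\in\Z^d$ and $a$ a finitely supported integer sequence, such that $n=b+\sum_ja_j\xi_j$. Write $|a|=\sum_jj^{1/3}|a_j|$ and $|a|_\infty=\max_j|a_j|$. For $0<r\le r_0$ define
\[
w_r(b,a)=\max\big\{(1+r|b|)^{s_0+r},\ \exp(r|a|^{4/5})\big\},\qquad\omega_r(n)=\min w_r(b,a),
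\]
where the minimum is over the representations of $n$. Let $X_r$ be the Hilbert space with norm $\|f\|_r=\|\omega_r\widehat f\|_{\ell^2}$. The frequency of a mode $\mu$ has a natural representation: $(\zeta_\mu,0)$ for $W_0$, and $b=0$ with $a$ the $j$-th unit sequence for $W_*$. We denote its weight by $w_r(\mu)$.

\begin{lemma}\label{weights}
Let $0<r'\le r\le r_0$. The weights $w_r$ and $\omega_r$ are even and submultiplicative, $1\le\omega_r(n)\le(1+|n|)^s$, and
\begin{gather}
w_{r'}\le w_r^{1-(r-r')/s},\qquad\omega_{r'}\le\omega_r^{1-(r-r')/s},\label{interp}\\
w_r(b,a)^{-2/5}\le(1+r|b|)^{-d-c}e^{-cr|a|^{4/5}},\qquad\sum_n\omega_r(n)^{-2/5}\le\exp(Cr^{-15}),\label{sum}\\
\sum_\mu\theta_\mu^2\big(w_r(\mu)^2-1\big)\le Cr.\label{noise}
\end{gather}
If $\omega_r(n_0)\ge\omega_r(n_i)$ for $1\le i\le m$, then
\begin{equation}\label{gain}
\omega_r(n_0+\dots+n_m)\le(m+1)^s\,\omega_r(n_0)\prod_{i=1}^m\omega_r(n_i)^{4/5}.
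\end{equation}
\end{lemma}

\begin{proof}
The assertions up to \eqref{interp} follow from the definition. The first bound in \eqref{sum} holds because a maximum dominates weighted geometric means and $2s_0/5>d$. For $\Lambda\ge1$ and $\beta=\Lambda^{-1/4}$,
\[
\#\{a:|a|\le\Lambda\}\le e^{\beta\Lambda}\prod_j\coth(\beta j^{1/3}/2)\le e^{\beta\Lambda+C\beta^{-3}}\le e^{C\Lambda^{3/4}}.
\]
Since $C\Lambda^{3/4}\le\frac c2r\Lambda^{4/5}+C'r^{-15}$, summation over $(b,a)$ gives the second bound.

The derivative $\partial_r[w_r(\mu)^2]$ is at most $C(1+|\zeta_\mu|)^{2s}$ for a mode of $W_0$, and at most $2j^{4/15}\exp(j^{4/15})$ for the $j$-th mode of $W_*$. This proves \eqref{noise}.

For \eqref{gain}, add minimizing representations $(b_i,a^i)$ of the $n_i$. The polynomial weight of the sum is at most $(m+1)^s\omega_r(n_0)$. Put $\alpha_i=(r^{-1}\log\omega_r(n_i))^{5/4}$, so that $|a^i|\le\alpha_i\le\alpha_0$. By concavity, $(\sum_i\alpha_i)^{4/5}\le\alpha_0^{4/5}+\frac45\sum_{i\ge1}\alpha_i^{4/5}$. This bounds the exponential weight.
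\end{proof}

By \eqref{sum}, \eqref{gain}, and the inequalities of Young and Cauchy--Schwarz,
\begin{equation}\label{alg}
H^s\hookrightarrow X_r\hookrightarrow\FL,\qquad\|fg\|_r\le\exp(Cr^{-15})\|f\|_r\|g\|_r.
\end{equation}
Moreover, $\|f\|_{L^2}\le\|f\|_r\le C\|f\|_{H^s}$ uniformly in $r$.

\subsection{Digits and resonances}
To a large time scale $T$ we attach the parameters
\begin{gather*}
\rho=T^{-2},\qquad\Theta=\exp\big((\log T)^{3/2}\big),\qquad D=\exp(T^{31}),\qquad K=\exp(D^7),\\
J=\max\{j:N_j\le e^K\},\qquad\J=\big\{j:(200T)^{-1}\le\theta_j^2\le(100T)^{-1}\big\}.
\end{gather*}
The growth of $N_j$ gives $J\le\log\log T$, so $T^{CJ}\le\Theta$ for any fixed $C$ when $T$ is large. The elements of $\J$ are comparable to $(\log T)^3$, and $\#\J$ is comparable to $(\log T)^2$. In particular $\min\J>J$.

Let $\mathcal B=\{n:\omega_{\rho/2}(n)\le K\}$, and let $\Pi$ be the Fourier projection onto $\mathcal B$. By \eqref{sum}, $\#\mathcal B\le K$. Call a representation \emph{short} if $|b|+|a|\le K^4$. Since $w_{2\rho}\le w_{\rho/2}^5$, a minimizing representation of $n\in\mathcal B$ for any $r\in[\rho/2,2\rho]$ satisfies $|b|+|a|\le K^3$. A signed sum of boundedly many such representations is therefore short.

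\begin{lemma}\label{poly}
Let $P$ be a nonconstant integer polynomial of degree at most $2d$ in variables indexed by $j>J$. If the absolute values of its coefficients have sum at most $N_{J+1}/2$, then $|P((N_j)_{j>J})|\ge e^K/2$.
\end{lemma}

\begin{proof}
For $j>J$ we have $N_{j+1}\ge N_j^{2d+1}$. Compare two distinct monomials at the largest index where their exponents differ. Their values differ by a factor of at least $N_{J+1}$. Hence $|P|$ is at least half the value of its largest monomial, and that value is at least $N_{J+1}>e^K$.
\end{proof}

Both $K$ and $N_J$ are $O(\log N_{J+1})$, so the hypothesis on the coefficients holds whenever their absolute sum is at most $(KN_J)^C$. Apply the lemma to the first coordinate of the difference of two short representations of $n$. It shows that
\[
h(n)=(a_j)_{j>J},\qquad\ell(n)=n-\sum_{j>J}a_j\xi_j
\]
do not depend on the short representation. These maps are additive on signed sums of boundedly many elements of $\mathcal B$, and $|\ell(n)|\le dK^4N_J^d$.

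Fix $q\ge1$. For an integer sequence $h$ write $\bar h=(1,h)$. For tuples $\h=(h_0,\dots,h_q)$ and $\h'=(h_0',\dots,h_q')$ of finitely supported integer sequences, write
\[
\h\approx\h'\qquad\text{if}\qquad\sum_i\bar h_i\otimes\bar h_i=\sum_i\bar h_i'\otimes\bar h_i'.
\]
Consider $n_0,\dots,n_q,m_1,\dots,m_q\in\mathcal B$, and define $m_0$ by $\sum n_i=\sum m_i$. Put $h_i=h(n_i)$ and $h_i'=h(m_i)$. We call this interaction \emph{resonant} if
\begin{equation}\label{res}
\h\approx\h'\qquad\text{and}\qquad\sum_i\bar h_i\otimes\ell(n_i)=\sum_i\bar h_i'\otimes\ell(m_i).
\end{equation}
The identities in \eqref{res} involving the leading entry $1$ hold automatically. Every nonresonant interaction satisfies
\begin{equation}\label{nonres}
|\Phi|\ge e^K/2,\qquad\text{where }\Phi=\sum_i|n_i|^2-\sum_i|m_i|^2 .
\end{equation}
Indeed, expand $\Phi$ as a polynomial in $(N_j)_{j>J}$. The coefficient of $(N_jN_{j'})^d$ is once or twice the $(j,j')$ entry of $\sum_i(h_i\otimes h_i-h_i'\otimes h_i')$. If all these entries vanish, the coefficients of $N_j,\dots,N_j^d$ are twice the entries in row $j$ of $\sum_i(h_i\otimes\ell(n_i)-h_i'\otimes\ell(m_i))$. Thus the polynomial is nonconstant, and Lemma \ref{poly} applies.

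Say that $\h$ is \emph{$\Lambda$-bounded} if $|h_i|_\infty\le\Lambda$ for $1\le i\le q$. No condition is imposed on $h_0$. Say that $\h$ is \emph{generic} if $\bar h_0,\dots,\bar h_q$ are linearly independent modulo every prime $p\le T^{20q}$.

\begin{lemma}[Rigidity of resonances]\label{rigid}
\textup{(i)} Given $\h$, at most $(2\Lambda+1)^{q^2}$ tuples $\h'\approx\h$ are $\Lambda$-bounded.

\textup{(ii)} Let $\h\approx\h'$ both be $(q+1)T^3$-bounded. If $\h$ is generic, then $\h'$ is a permutation of $\h$.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the matrices with rows $\bar h_i$ and $\bar h_i'$. Their columns have the same Gram matrix, so $H'=OH$ for an orthogonal matrix $O$. Thus each $h_i'$ lies in the affine span of $h_0,\dots,h_q$. A point of this span is determined by at most $q$ suitably chosen coordinates. Since $h_0'$ is determined by $h_1',\dots,h_q'$, this proves (i).

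For (ii), put $\Lambda=(q+1)T^3$ and first suppose that $v=h_0'-h_0\ne0$. Let $v'=h_0'+h_0$. Then $|v|_\infty\le2q\Lambda$, and the entries of
\[
v\otimes v'+v'\otimes v=2(h_0'\otimes h_0'-h_0\otimes h_0)
\]
are at most $4q\Lambda^2$ in absolute value. Choose $j$ with $v_j\ne0$. The entry $(j,j)$ gives $|v_j'|\le C\Lambda^2$, and then row $j$ gives $|v'|_\infty\le C\Lambda^3$. Hence all entries of $H$ are $O(T^9)$, and its maximal minors are at most $T^{20q}$ in absolute value.

Since $H$ has full rank modulo $2$, its columns generate a subgroup of finite index in $\Z^{q+1}$. The index divides every maximal minor, so it is at most $T^{20q}$. By genericity it has no prime factor in this range, so it equals $1$. It follows that $O$ has integer entries and is a signed permutation matrix. It fixes the column $(1,\dots,1)$, so it is a permutation matrix.

If $h_0'=h_0$, delete this row from both matrices and apply the same index argument to the remaining rows.
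\end{proof}

\subsection{The multilinear estimate}
For a prime $p$ and $g\in(\Z/p\Z)^\J$, let $\Pi_{p,g}$ be the Fourier projection onto the set of $n\in\mathcal B$ with $h(n)|_\J\equiv g$ modulo $p$. Define the seminorms
\[
[f]_{T,r}=\max_{p\le\Theta}\max_g\|\Pi_{p,g}f\|_r\le\|f\|_r,\qquad[f]_T=[f]_{T,\rho}.
\]
For $f=\Pi f$, let $\mathcal O_q(f)$ be the sum of the nonresonant terms in the Fourier expansion of $|f|^{2q}f$. Put $\mathcal R_q(f)=\N_q(f)-\mathcal O_q(f)$.

\begin{proposition}\label{multi}
For $T$ large, $r\in[\rho/2,\rho]$ and $f=\Pi f$,
\[
\|\mathcal R_q(f)\|_r\le\Theta\Big([f]_{T,r}^2+e^{-T^{1/3}}\|f\|_r^2\Big)\|f\|_r^{2q-1}.
\]
\end{proposition}

\begin{proof}
Normalize $\|f\|_r=1$. For an interaction, let $\nu$ be the number of permutations $\pi$ of $\{0,\dots,q\}$ with $n_i=m_{\pi(i)}$ for all $i$. Interactions with $\nu\ge1$ are resonant. For each fixed $\pi$ they contribute $\|f\|_{L^2}^{2q}f$. Therefore
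\[
\widehat{\mathcal R_q(f)}(m_0)=\sum_{\text{resonant}}(1-\nu)\prod_{i=0}^q\widehat f(n_i)\prod_{i=1}^q\overline{\widehat f(m_i)}.
\]
We take absolute values and sum against $\omega_r(m_0)\psi(m_0)$, where $\psi\ge0$ and $\|\psi\|_{\ell^2}=1$. Split the sum according to which of the $2q+1$ inputs has the largest weight, and call the other $2q$ inputs \emph{minor}. By \eqref{gain}, after each input has received its weight $\omega_r$, every minor input has a spare factor $\omega_r^{-1/5}$.

Let $F(h)$ and $\Psi(h)$ be the $\ell^2$ norms of $\omega_r\widehat f$ and $\psi$ on $\{n:h(n)=h\}$. We have
\[
|a|^{4/5}\ge\tfrac12|(a_j)_{j>J}|_\infty^{4/5}+\tfrac1{2J}\textstyle\sum_{j\le J}|a_j|^{4/5}.
\]
Summing the first bound of \eqref{sum} over $b,a_1,\dots,a_J$ thus gives
\[
\sum_{n\in\mathcal B,\ h(n)=h}\omega_r(n)^{-2/5}\le T^{CJ}\exp\big(-c\rho|h|_\infty^{4/5}\big).
\]
For fixed $(\h,\h')$ apply Young's inequality with the minor inputs in $\ell^1$, followed by Cauchy--Schwarz. The contribution of $(\h,\h')$ is at most
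\begin{equation}\label{contrib}
T^{CJ}e^{-c\rho\Lambda^{4/5}}\,\mathsf A(\h)\mathsf A'(\h'),\qquad\mathsf A(\h)=\prod_{i=0}^qF(h_i),\quad\mathsf A'(\h')=\Psi(h_0')\prod_{i=1}^qF(h_i'),
\end{equation}
where $\Lambda$ is the largest value of $|h|_\infty$ among the minor inputs. Both $\mathsf A$ and $\mathsf A'$ have $\ell^2$ norm at most $1$.

We may assume that both tuples are $(q+1)\Lambda$-bounded. If the largest input is one of the $n_i$, relabel it as $n_0$. Otherwise all the $n_i$ are minor, and the diagonal entries of $\h\approx\h'$ bound all the $h_i'$.

By Lemma \ref{rigid}(i) and Schur's test, the terms with $2^mT^3<\Lambda\le2^{m+1}T^3$ contribute at most
\[
T^{CJ}2^{Cm}\exp\big(-cT^{2/5}2^{4m/5}\big).
\]
The sum over $m\ge0$ is at most $e^{-T^{1/3}}$.

Now let $\Lambda\le T^3$. If either tuple is generic, Lemma \ref{rigid}(ii) gives $h_i=h'_{\pi(i)}$ for a unique $\pi$. The second identity in \eqref{res} and linear independence then give $\ell(n_i)=\ell(m_{\pi(i)})$. Thus $\nu=1$, and the term vanishes. We may therefore restrict \eqref{contrib} to pairs in which \emph{neither} tuple is generic.

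If $\h'$ is not generic, there are $p\le T^{20q}$ and $i\ge1$ such that $\bar h_i'$ lies in the span of $\bar h_0',\dots,\bar h_{i-1}'$ modulo $p$. Here $i\ge1$ because $\bar h_0'\not\equiv0$. Once the earlier entries are fixed, $h_i'$ lies in at most $p^q$ residue classes. The sum of $F^2$ over each class is at most $[f]_{T,r}^2$. Hence
\[
\sum_{\h'\text{ not generic}}\mathsf A'(\h')^2\le T^C[f]_{T,r}^2 ,
\]
and the same holds for $\mathsf A$. Schur's test now bounds the terms with $\Lambda\le T^3$ by $T^{CJ}[f]_{T,r}^2\le\Theta[f]_{T,r}^2$.
\end{proof}

\section{The linear stochastic flow}\label{S3}

Let $z(t)=U(t)f$ solve
\begin{equation}\label{lin}
dz=\Big(-i\kappa\Delta-\frac\gamma2\Big)z\,dt-i\sum_l\phi_lz\,d\beta_l,\qquad z(0)=f,
\end{equation}
and let $U(t,t')$ be the flow started at time $t'$. Here and below, It\^o's formula is applied after conjugation by $S(-\kappa t)$. This operator preserves all our norms and commutes with Fourier projections. In particular, the estimates of this section also hold if $\kappa$ is a deterministic step function of time, possibly vanishing.

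\begin{lemma}\label{unitary}
Almost surely $U(t)$ is an isometry of $L^2$ for all $t$. For each fixed $t$, it is almost surely unitary.
\end{lemma}

\begin{proof}
The $\phi_l$ are real and $\sum\phi_l^2=\gamma$, so It\^o's formula shows that $L^2$ inner products of solutions are conserved. The solutions $U(t)e_m$ therefore define an isometry, which gives the solution for every datum by linearity and density. The function $P_m(t,n)=\E|\langle U(t)e_m,e_n\rangle|^2$ solves
\[
\partial_tP_m(n)=\tfrac12\sum_\mu\theta_\mu^2\big(P_m(n+\zeta_\mu)+P_m(n-\zeta_\mu)\big)-\gamma P_m(n).
\]
Hence it depends only on $t$ and $n-m$, and $\E\|U(t)^*e_n\|_{L^2}^2=\sum_mP_m(t,n)=1$. Since $\|U(t)^*e_n\|_{L^2}\le1$, every $e_n$ lies almost surely in the range of $U(t)$.
\end{proof}

\begin{lemma}\label{linest}
Let $0<r\le r_0$. For any set of modes with $\sum\theta_\mu^2=\gamma'$, the corresponding functions $\phi_l$ satisfy
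\begin{equation}\label{mult}
\sum_l\|\phi_lv\|_r^2\le(\gamma'+Cr)\|v\|_r^2,\qquad\sum_l|\im\langle\phi_lv,v\rangle_r|^2\le Cr\|v\|_r^4.
\end{equation}
If $\|f\|_r\le R$ and $rt\le1$, then
\begin{equation}\label{moments}
\E\|z(t)\|_r^4\le CR^4,\qquad\PP\Big(\sup_{t'\le t}\|z(t')\|_r\ge\tfrac32R\Big)\le Crt.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=w_r(\mu)$. By submultiplicativity, $w^{-1}\le\omega_r(n\pm\zeta_\mu)/\omega_r(n)\le w$. The mode $\mu$ contributes $\frac12\theta_\mu^2\sum_\pm\|e_{\pm\zeta_\mu}v\|_r^2\le\theta_\mu^2w^2\|v\|_r^2$ to the first sum. Also
\[
|\omega_r(n\pm\zeta_\mu)^2-\omega_r(n)^2|\le(w-w^{-1})\,\omega_r(n\pm\zeta_\mu)\omega_r(n).
\]
As $\phi_l$ is real, this gives $|\im\langle\phi_lv,v\rangle_r|\le|\theta_\mu|(w-w^{-1})\|v\|_r^2$. Now \eqref{mult} follows from \eqref{noise} and $(w-w^{-1})^2\le w^2-1$.

Thus $\|z\|_r^2$ has drift at most $Cr\|z\|_r^2$, and its martingale part has quadratic variation rate at most $Cr\|z\|_r^4$. It\^o's formula and Gronwall's inequality give the fourth moment bound. The probability bound follows from Markov's inequality for the drift and Doob's inequality for the martingale.
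\end{proof}

\begin{lemma}[Spreading over residue classes]\label{spread}
For $T$ large, $f\in X_{2\rho}$ and $T/2\le t\le2T$,
\[
\E\,[U(t)f]_T^2\le e^{-c(\log T)^2}\|f\|_{2\rho}^2.
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{2\rho}=1$ and fix a prime $p\le\Theta$. Put $G=(\Z/p\Z)^\J$, $z_g=\Pi_{p,g}z$ and $Z_g=\|z_g\|_\rho^2$. Call the modes $j\in\J$ of $W_*$ \emph{active}. Let $\delta_\mu\in G$ be the $j$-th basis vector if $\mu$ is the active mode $j$, and zero otherwise. We claim that
\begin{equation}\label{shift}
\big\|\Pi_{p,g}(e_{\pm\zeta_\mu}z)-e_{\pm\zeta_\mu}z_{g\mp\delta_\mu}\big\|_\rho\le K^{-\rho/s}w_{2\rho}(\mu)\|z\|_{2\rho}.
\end{equation}
The Fourier coefficient of the difference at $n\pm\zeta_\mu$ has modulus at most $|\widehat z(n)|$. It vanishes if $\omega_{\rho/2}(n)w_{\rho/2}(\mu)\le K$, because then $n$ and $n\pm\zeta_\mu$ lie in $\mathcal B$ and the digits add. Otherwise \eqref{interp} gives $\omega_\rho(n\pm\zeta_\mu)\le K^{-\rho/s}w_{2\rho}(\mu)\omega_{2\rho}(n)$. This proves \eqref{shift}.

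Set
\[
\Gamma=\sum_{j\in\J}\theta_j^2,\qquad(LZ)_g=\frac12\sum_{j\in\J}\theta_j^2(Z_{g+\delta_j}+Z_{g-\delta_j}),\qquad\mathfrak e=\rho^{-1}K^{-2\rho/s}\|z\|_{2\rho}^2.
\]
For active modes, $w_\rho(\mu)\to1$ uniformly as $T\to\infty$. Using \eqref{mult}, \eqref{shift} and $(x+y)^2\le(1+\rho)x^2+2\rho^{-1}y^2$, we obtain
\begin{align*}
\sum_{l\text{ active}}\|\Pi_{p,g}(\phi_lz)\|_\rho^2&\le\tfrac43(LZ)_g+C\mathfrak e,\\
\sum_{l\text{ inactive}}\|\Pi_{p,g}(\phi_lz)\|_\rho^2&\le(\gamma-\Gamma+C\rho)Z_g+C\mathfrak e,\\
\sum_{l\text{ inactive}}|\im\langle\Pi_{p,g}(\phi_lz),z_g\rangle_\rho|^2&\le C\rho Z_g^2+C\mathfrak eZ_g.
\end{align*}
By It\^o's formula,
\[
dZ_g=\Big(-\gamma Z_g+\sum_l\|\Pi_{p,g}(\phi_lz)\|_\rho^2\Big)dt+2\sum_l\im\langle\Pi_{p,g}(\phi_lz),z_g\rangle_\rho\,d\beta_l.
\]
Estimate the active part of the quadratic variation by Cauchy--Schwarz. The drift of $Z_g^2$ is then at most
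\[
2Z_g\big((C\rho-\Gamma)Z_g+4(LZ)_g+C\mathfrak e\big).
\]
By Cauchy--Schwarz and \eqref{moments}, $Y_g=(\E Z_g^2)^{1/2}$ satisfies, in integrated form,
\[
\partial_tY_g\le(C\rho-\Gamma)Y_g+4(LY)_g+CT^2K^{-2\rho/s}.
\]
The operator $L$ preserves positivity, $L1=\Gamma$, and $\Gamma t\le\#\J/50$. Hence, componentwise,
\[
Y(t)\le Ce^{t(4L-\Gamma)}Y(0)+D^{-1},\qquad\|Y(0)\|_{\ell^1(G)}\le1.
\]
Let $\epsilon_j=t\theta_j^2\in[\frac1{400},\frac1{50}]$. Plancherel's identity on $G$ gives
\[
\|e^{t(4L-\Gamma)}\|_{\ell^1\to\ell^2}^2=\prod_{j\in\J}\Big(\frac{e^{-2\epsilon_j}}p\sum_{m=0}^{p-1}e^{8\epsilon_j\cos(2\pi m/p)}\Big)\le\prod_{j\in\J}e^{-2\epsilon_j+32\epsilon_j^2}\le e^{-\#\J/400}.
\]
Here we used that the cosines have mean zero, that $e^{\lambda x}\le\cosh\lambda+x\sinh\lambda$ for $|x|\le1$, and that $\cosh\lambda\le e^{\lambda^2/2}$. Since $\#G\le D$, we get $\sum_g\E Z_g^2\le Ce^{-\#\J/400}$. Summing over $p\le\Theta$ bounds $\E[z(t)]_T^4$ by $C\Theta e^{-\#\J/400}$. The lemma follows because $\#\J\ge c(\log T)^2$.
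\end{proof}

\section{Local well-posedness}\label{S4}

\subsection{Existence and uniqueness}
\begin{proposition}\label{lwp}
Let $0<r\le r_0$ and let $f$ be $\mathcal A_0$-measurable with values in $X_r$. Then \eqref{eq} has a solution with datum $f$, continuous in $X_r$ up to a positive stopping time. If this time is finite, the $X_r$ norm is unbounded before it. Any two $\FL$-valued solutions with the same datum agree while both exist, and they conserve mass.
\end{proposition}

\begin{proof}
On the Hilbert space $X_r$, the group $S(\kappa t)$ is unitary. The drift is Lipschitz on bounded sets by \eqref{alg}. By \eqref{mult}, the diffusion coefficient is a bounded linear map into the Hilbert--Schmidt operators. Truncate the drift outside a ball, solve the resulting globally Lipschitz equation by the contraction argument of \cite[Chapter 7]{DZ}, and let the radius increase. This gives existence and the blow-up alternative.

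When It\^o's formula is applied to $\|u\|_{L^2}^2$ or $\|u_1-u_2\|_{L^2}^2$, the noise terms cancel as in Lemma \ref{unitary}. This gives conservation of mass. Uniqueness follows from Gronwall's inequality, since $\N_k$ is Lipschitz in $L^2$ on bounded subsets of $L^\infty$.
\end{proof}

The same computation gives conservation of mass for \eqref{SNLS}, so \eqref{SNLS} and \eqref{eq} are equivalent. By uniqueness, local solutions patch together to a maximal one.

\subsection{Solutions on a long interval}
For $f\in X_{2\rho}$ define
\[
\mathcal I_T(f)=\kappa\,\E\int_0^T[U(t)f]_T^2\,dt,\qquad\G_T=\big\{f\in X_{2\rho}:\|f\|_{2\rho}<T,\ \mathcal I_T(f)<\Theta^{-5}\big\}.
\]
The function $\mathcal I_T^{1/2}$ is a seminorm, and by \eqref{moments},
\begin{equation}\label{Ibound}
\mathcal I_T(f)\le C\kappa T\|f\|_\rho^2.
\end{equation}
In particular, $\G_T$ is open in $X_{2\rho}$. We also write
\[
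\mathcal E_q(u)=\langle\N_q(u),u\rangle_{L^2}=\|u\|_{L^{2q+2}}^{2q+2}-(q+1)!\,\|u\|_{L^2}^{2q+2}.
\]

\begin{proposition}\label{step}
There are $T_0,C_0$, independent of $\kappa$, with the following property. Let $T\ge\max(T_0,\kappa)$, and let $f$ be $\mathcal A_0$-measurable with values in $\G_T$. There is $\Sigma\in\mathcal A_T$ with $\PP(\Sigma)\ge1-C_0/T$ on which the solution with datum $f$ exists on $[0,T]$ and satisfies
\begin{equation}\label{close}
\sup_{t\le T}\|u(t)-U(t)f\|_{L^2}\le2\Theta^{-3},\qquad u(T)\in\G_{2T}.
\end{equation}
Moreover, for each $q\ge1$, if $T$ is large depending on $q$, then
\begin{equation}\label{stat}
\E\Big[\one_\Sigma\sup_{t\le T}\Big|\kappa\int_0^t\mathcal E_q(u)\,dt'\Big|\Big]\le\Theta^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=\Theta^{-3}$ and $Q=\lceil D^6\rceil$. For $0\le i\le Q$ let $t_i=iT/Q$ and $\rho_i=\rho(1-\frac i{2Q})$, and let $\rho_{-1}=2\rho$. Set $r(t)=\rho_i$ on $[t_i,t_{i+1})$ and $r(T)=\rho/2$. We construct $u$ successively on $[t_i,t_{i+1}]$ by Proposition \ref{lwp} in $X_{\rho_i}$. It continues as long as $\|u(t)\|_{r(t)}$ stays bounded.

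Write $u=z+y+v$, where $z(t)=U(t)f$ and
\[
y(t)=\pm i\kappa\int_0^tS(\kappa(t-t'))\,\mathcal O_k(\Pi u(t'))\,dt'.
\]
Then $v(0)=0$ and
\begin{equation}\label{veq}
dv=\Big(-i\kappa\Delta v-\frac\gamma2(v+y)\pm i\kappa\mathcal H\Big)dt-i(v+y)\,dW,
\end{equation}
where $\mathcal H=\mathcal R_k(\Pi u)+\N_k(u)-\N_k(\Pi u)$. Let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{stop}
\|z\|_\rho<\tfrac32T,\qquad\|y\|_\rho<\eta^2,\qquad\|v\|_{r(t)}<\eta
\end{equation}
fails, with $\tau=T$ if none fails on $[0,T]$. The last norm is right-continuous and has only downward jumps. Thus $u$ exists on $[0,\tau]$, with $\|u(t)\|_{r(t)}<2T$. By \eqref{alg} and $\kappa\le T$, on this interval
\begin{equation}\label{crude}
\kappa\|\N_k(u)\|_{r(t)}+\gamma\|u\|_{r(t)}\le D,\qquad\kappa\|\N_k(u)-\N_k(\Pi u)\|_{r(t)}\le D\|(1-\Pi)u\|_{r(t)}.
\end{equation}

\smallskip\noindent\textbf{Step 1: frequencies outside $\mathcal B$.}
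If $t_i\le\tau$, then $\|u(t_i)\|_{\rho_{i-1}}\le2T$. Hence \eqref{interp} gives
\[
\|(1-\Pi)u(t_i)\|_{\rho_i}\le2TK^{-\rho/(2sQ)}\le D^{-3}.
\]
For $t\in[t_i,t_{i+1})$ use the mild formulation from time $t_i$, with integrands stopped at $\tau$. The drift contributes at most $DT/Q$. By \eqref{mult}, the stochastic integral has norm at most $CT(T/Q)^{1/2}$ in $L^2(\Omega;X_{\rho_i})$. Consequently,
\begin{equation}\label{tail}
\E\int_0^\tau\|(1-\Pi)u\|_{r(t)}\,dt\le D^{-2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: nonresonant terms.}
Let $\alpha_n(t)=e^{-i\kappa t|n|^2}\widehat u(t,n)$. Up to time $\tau$, this is an It\^o process bounded by $2T$, with drift at most $D$ and diffusion coefficient of $\ell^2$ norm at most $CT$. Let $\mathfrak m$ be a monomial of fixed degree in the $\alpha_n$ and their conjugates. Then $\mathfrak m$, its drift and its diffusion coefficient are bounded by $D^2$. Integration by parts gives
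\[
\kappa\int_0^te^{i\kappa\Phi t'}\mathfrak m\,dt'=\frac1{i\Phi}\Big(e^{i\kappa\Phi t}\mathfrak m(t)-\mathfrak m(0)-\int_0^te^{i\kappa\Phi t'}d\mathfrak m\Big).
\]
For $\Phi$ as in \eqref{nonres}, Doob's inequality yields
\begin{equation}\label{osc}
\E\sup_{t\le\tau}\Big|\kappa\int_0^te^{i\kappa\Phi t'}\mathfrak m\,dt'\Big|\le D^3e^{-K}.
\end{equation}
The function $S(-\kappa t)y(t)$ is a sum of at most $K^{2k+1}$ such integrals, each multiplied by $\pm ie_{m_0}$ with $\omega_\rho(m_0)\le K^C$. Therefore
\begin{equation}\label{ybound}
\E\sup_{t\le\tau}\|y(t)\|_\rho\le e^{-K/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: resonant terms.}
On $[0,\tau]$ we have $[\Pi u]_{T,r(t)}\le[z]_T+2\eta$. Proposition \ref{multi} and $f\in\G_T$ give, for each fixed $q$,
\begin{equation}\label{Rbound}
\E\int_0^\tau\kappa\|\mathcal R_q(\Pi u)\|_{r(t)}\,dt\le T^C\Theta\big(\Theta^{-5}+\eta^2+e^{-T^{1/3}}\big)\le3T^C\Theta^{-4}.
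\end{equation}

\smallskip\noindent\textbf{Step 4: the remainder.}
By \eqref{veq} and \eqref{mult}, before $\tau$ and between the times $t_i$, the drift of $\|v\|_{r(t)}^2$ is at most
\[
C\rho\eta^2+C\eta^3+2\kappa\eta\|\mathcal H\|_{r(t)}.
\]
Its jumps are nonpositive, and its stopped martingale part has mean zero. From \eqref{crude}, \eqref{tail} and \eqref{Rbound} with $q=k$, we get
\[
\E\|v(\tau)\|_{r(\tau)}^2\le C\eta^2\big(T^{-1}+T\eta+\eta^{-1}D^{-1}+T^C\Theta^{-1}\big)\le C\eta^2/T.
\]
Let $\Sigma'$ be the event that \eqref{stop} holds throughout $[0,T]$. The last estimate, \eqref{ybound} and \eqref{moments} show that $\PP(\Sigma')\ge1-C/T$. On $\Sigma'$ we have $\sup_{t\le T}\|u-z\|_{\rho/2}\le2\eta$ and $\|u(T)\|_{\rho/2}<2T$.

\smallskip\noindent\textbf{Step 5: the next time scale.}
At scale $2T$ the parameter $\rho$ becomes $\rho/4$, so on $\Sigma'$ the norm condition in $\G_{2T}$ holds. Split $u(T)=z(T)+(u-z)(T)$. For the first term use the Markov property of \eqref{lin} and Lemma \ref{spread} at scale $2T$. For the second use \eqref{Ibound}. This gives
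\[
\E\big[\one_{\Sigma'}\mathcal I_{2T}(u(T))\big]\le2\kappa\int_T^{3T}\E[U(t)f]_{2T}^2\,dt+C\kappa T\eta^2\le CT^2\Theta^{-6}.
\]
The value of $\Theta$ at scale $2T$ is at most $\Theta^{11/10}$. By Markov's inequality, $\Sigma=\Sigma'\cap\{u(T)\in\G_{2T}\}$ satisfies $\PP(\Sigma'\setminus\Sigma)\le CT^2\Theta^{-1/2}\le1/T$. This proves \eqref{close}.

Finally, by \eqref{alg}, on $[0,\tau]$,
\[
\kappa\,\mathcal E_q(u)=\kappa\langle\mathcal R_q(\Pi u),\Pi u\rangle_{L^2}+\kappa\langle\mathcal O_q(\Pi u),\Pi u\rangle_{L^2}+O\big(D\|(1-\Pi)u\|_{r(t)}\big).
\]
The time integrals of these three terms are controlled by \eqref{Rbound}, \eqref{osc} and \eqref{tail}, respectively. This gives \eqref{stat}.
\end{proof}

\section{Global well-posedness and scattering}\label{S5}

\begin{proposition}\label{global}
Let $T\ge\max(T_0,\kappa)$, and let the datum be $\mathcal A_0$-measurable with values in $\G_T$. Then \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{main} hold with probability at least $1-2C_0/T$.
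\end{proposition}

\begin{proof}
Put $T^{(m)}=2^mT$ and $\tau_m=(2^m-1)T$, and let $\Theta_m$ be the value of $\Theta$ at scale $T^{(m)}$. Apply Proposition \ref{step} on $[\tau_m,\tau_{m+1}]$, conditionally on the success of all previous steps. The event $\Sigma_\infty$ that every step succeeds has probability at least $1-\sum_mC_0/T^{(m)}=1-2C_0/T$. On this event (a) holds, by \eqref{alg}.

By Lemma \ref{unitary}, on $\Sigma_\infty$ we may define $f_m=U(\tau_m)^{-1}u(\tau_m)$. Since $U(t)=U(t,\tau_m)U(\tau_m)$, \eqref{close} gives
\[
\sup_{\tau_m\le t\le\tau_{m+1}}\|u(t)-U(t)f_m\|_{L^2}\le2\Theta_m^{-3},\qquad\|f_{m+1}-f_m\|_{L^2}\le2\Theta_m^{-3}.
\]
Thus $f_m$ converges to some $u_+\in L^2$. For $t\in[\tau_m,\tau_{m+1}]$ we have $\|u(t)-U(t)u_+\|_{L^2}\le4\sum_{m'\ge m}\Theta_{m'}^{-3}$, which decays faster than any power of $t$. Restoring the original time and phase gives (b).

For fixed $q$, sum \eqref{stat} over all large $m$. It follows that $\int_0^t\mathcal E_q(u)\,dt'$ has a finite limit as $t\to\infty$, almost surely on $\Sigma_\infty$. Its increments over intervals of fixed length therefore tend to zero. Together with conservation of mass, this gives (c).
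\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Local existence and uniqueness follow from Proposition \ref{lwp}.

For (ii) and (iii), let $\delta>0$, and suppose that $\|u_0\|_{H^s}\le R$ and $\kappa\le\kappa_0$. Fix $T>\max(T_0,\kappa_0,CR,2C_0/\delta)$. By \eqref{Ibound}, $u_0\in\G_T$ as soon as $\kappa\|u_0\|_{H^s}^2$ is sufficiently small. Proposition \ref{global} then gives $\PP(\Omega_*)\ge1-\delta$. Since $\kappa=\sigma^{-2}$, both claims follow.

For (i), fix $\kappa$ and $u_0$. Without dispersion, \eqref{lin} has the solution $e^{-iW(t)}u_0$. Apply Lemmas \ref{linest} and \ref{spread} with dispersion coefficient $0$ on $[0,T/2]$ and $\kappa$ afterwards. For $f=e^{-iW(T/2)}u_0$ they give
\[
\E\|f\|_{2\rho}^2\le C\|u_0\|_{H^s}^2,\qquad\E\,\mathcal I_T(f)\le C\kappa Te^{-c(\log T)^2}\|u_0\|_{H^s}^2.
\]
We can therefore fix $T>\max(T_0,\kappa,4C_0)$ such that $f\in\G_T$ with positive probability. The series for $W(T/2)$ converges almost surely in the algebra $X_{2\rho}$, and $\G_T$ is open. Hence there is a deterministic finite real linear combination $V$ of the $\phi_l$ such that $e^{-iV}u_0\in\G_T$.

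For $\delta>0$, Girsanov's theorem gives a measure $\mathbb Q_\delta$ equivalent to $\PP$ under which $W(t)-tV/\delta$, $0\le t\le\delta$, has the original law of $W$. Under this measure, $\tilde u(t)=u(\delta t)$ solves
\[
d\tilde u=-iV\tilde u\,dt+\delta\Big(-i\kappa\Delta\tilde u-\frac\gamma2\tilde u\pm i\kappa\N_k(\tilde u)\Big)dt-i\sqrt\delta\,\tilde u\,d\widetilde W,\qquad0\le t\le1,
\]
where $\widetilde W$ is a copy of $W$. Stop when $\|\tilde u(t)-e^{-itV}u_0\|_{2\rho}$ reaches $1$, and use the mild formulation. The nonlinear and It\^o correction terms are $O(\delta)$. The supremum of the stochastic integral is $O(\sqrt\delta)$ in mean square. Also, $S(\kappa\delta t)$ tends to the identity uniformly for $t\le1$ on compact subsets of $X_{2\rho}$. By Gronwall's inequality, the supremum of the stopped difference tends to zero in probability as $\delta\to0$.

For small $\delta$, the solution thus exists on $[0,\delta]$ and satisfies $u(\delta)\in\G_T$ with positive $\mathbb Q_\delta$-probability, hence with positive $\PP$-probability. Conditionally on this event, apply Proposition \ref{global} under $\PP$ from time $\delta$. Since $U(\delta)$ is unitary, we conclude that $\PP(\Omega_*)>0$.
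\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Deleting modes preserves \eqref{noise} and \eqref{mult} with the same constants. The proof of Proposition \ref{step} at scale $T$ requires the presence of only the finitely many modes that are active at scale $2T$. Choose $T$ and $\sigma_0$ as in the proof of (ii). Finitely many steps cover the rescaled interval $[0,\sigma^2t_*]$. If the partial sum contains the modes needed in these steps, then $u\in C([0,t_*];\FL)$ with probability at least $1-\delta$.

The noise now takes values in $H^s$. The argument of Proposition \ref{lwp} gives a maximal $H^s$ solution, which agrees with $u$. By It\^o's formula and the product estimate $\||u|^{2k}u\|_{H^s}\le C\|u\|_{L^\infty}^{2k}\|u\|_{H^s}$, the process
\[
\exp\Big(-C'\int_0^t\big(1+\|u\|_{L^\infty}^{2k}\big)dt'\Big)\|u(t)\|_{H^s}^2
\]
is a nonnegative local supermartingale, for $C'$ depending on $\sigma$ and on the truncation. It is therefore almost surely bounded. Hence the $H^s$ norm cannot blow up while $u$ remains bounded.
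\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} G. Bal, A. Nair, \emph{Complex Gaussianity of long-distance random wave processes}, arXiv:2402.17107.

\bibitem{BRZ} V. Barbu, M. R\"ockner, D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations: no blow-up in the non-conservative case}, J. Differential Equations 263 (2017).

\bibitem{BMP} L. Biasco, J. E. Massetti, M. Procesi, \emph{Small amplitude weak almost periodic solutions for the 1d NLS}, Duke Math. J. 172 (2023).

\bibitem{Bou} J. Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996).

\bibitem{BFMZ} Z. Brze\'zniak, B. Ferrario, M. Maurelli, M. Zanella, \emph{Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity}, arXiv:2406.19214.

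\bibitem{CM} K. Cheung, R. Mosincat, \emph{Stochastic nonlinear Schr\"odinger equations on tori}, arXiv:1803.02817.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{dBD} A. de Bouard, A. Debussche, \emph{Blow-up for the stochastic nonlinear Schr\"odinger equation with multiplicative noise}, Ann. Probab. 33 (2005).

\bibitem{DDM} A. Debussche, L. Di Menza, \emph{Numerical simulation of focusing stochastic nonlinear Schr\"odinger equations}, Phys. D 162 (2002).

\bibitem{DT} A. Debussche, Y. Tsutsumi, \emph{1D quintic nonlinear Schr\"odinger equation with white noise dispersion}, J. Math. Pures Appl. 96 (2011).

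\bibitem{FW} C. Fan, J. Wang, \emph{On blow up NLS with a multiplicative noise}, arXiv:2601.19330.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, \emph{Delayed blow-up by transport noise}, Comm. Partial Differential Equations 46 (2021).

\bibitem{FL} F. Flandoli, D. Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields 180 (2021).

\bibitem{GKO} Z. Guo, S. Kwon, T. Oh, \emph{Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013).

\bibitem{HRZ} S. Herr, M. R\"ockner, D. Zhang, \emph{Scattering for stochastic nonlinear Schr\"odinger equations}, Comm. Math. Phys. 368 (2019).

\bibitem{Kav} O. Kavian, \emph{A remark on the blowing-up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, Trans. Amer. Math. Soc. 299 (1987).

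\bibitem{LOT} G. Li, M. Okamoto, L. Tao, \emph{Global well-posedness of the energy-critical stochastic nonlinear Schr\"odinger equation on the three-dimensional torus}, arXiv:2407.15108.

\bibitem{MRY} A. Millet, S. Roudenko, K. Yang, \emph{Behavior of solutions to the 1D focusing stochastic $L^2$-critical and supercritical nonlinear Schr\"odinger equation with space-time white noise}, arXiv:2005.14266.

\bibitem{OAI} OpenAI, \emph{Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus}, preprint, September 2026, github.com/openai/math.

\bibitem{SZZ} M. Spitz, D. Zhang, Z. Zhao, \emph{Regularization by noise for the energy- and mass-critical nonlinear Schr\"odinger equations}, arXiv:2505.05421.

\end{thebibliography}

\end{document}
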